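\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label={\upshape(\alph*)},leftmargin=2pc}

\newtheorem*{defnintro}{Definition}
\newtheorem*{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{question}{Open Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LO}{\mathsf{LO}}
\newcommand{\CO}{\mathsf{CO}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Kn}{\mathrm{Kn}}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{\mathcal I}
\newcommand{\cv}{\trianglelefteq}
\newcommand{\cvx}{\trianglelefteq_{\LO}}
\newcommand{\cvxeq}{\mathrel{\underline{\bowtie}_{\LO}}}
\newcommand{\iso}{\cong_{\LO}}
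\newcommand{\pl}{\trianglelefteq^{<\omega}}
\newcommand{\pc}{\trianglelefteq^{<\omega}_{\CO}}
\newcommand{\pceq}{\mathrel{\underline{\bowtie}^{<\omega}_{\CO}}}
\newcommand{\sar}{\precsim_{\Ar}}
\newcommand{\skr}{\precsim^{<\omega}_{\Kn}}
\newcommand{\cut}[2]{#1\langle #2\rangle}

\begin{document}

\title[Short proofs for convex embeddability and knots]
{Short Proofs for Convex Embeddability\\ and Knot Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 06A05, 57K10, 57M30}

\begin{abstract}
We give a single complete invariant for convex biembeddability of linear
orders. It yields a short proof, by an explicit formula, of the theorem of
Iannella, Marcone, Motto Ros and Weinstein comparing this relation with
isomorphism. We also reprove their lower bounds for circular orders, proper
arcs and knots, obtaining the last two from one periodic curve.
\end{abstract}

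\maketitle
\tableofcontents

\section{Introduction}

A curve in space can be knotted infinitely often, and the places where this
happens occur along it in some order. Kulikov \cite{Kul17} used this to code
countable linear orders by wild knots. Passing to a piece of the curve
corresponds to passing to a convex part of the order, which led Iannella,
Marcone, Motto Ros and Weinstein \cite{IMMRW22} to study the following
relation.

\begin{defnintro}
A linear order $L$ is convex embeddable in $L'$, written $L\cv L'$, when some
convex subset of $L'$ is isomorphic to $L$.
\end{defnintro}

Let $\cvx$ be this relation on the space $\LO$ of linear orders on $\N$, let
$\cvxeq$ be the associated equivalence relation, and let $\iso$ be
isomorphism. The introduction of \cite{IMMRW22} displays four theorems, and we
prove all of them. Our main concern is the first (Theorem~\ref{thm:main}
below).

\begin{thmintro}
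\begin{enumerate}
\item $\iso$ is Borel reducible to $\cvxeq$.
\item $\cvxeq$ is Baire reducible to $\iso$, by a map under which the preimage
of every Borel set is a Boolean combination of analytic sets.
\end{enumerate}
\end{thmintro}

Part (a) already has a short proof in \cite{IMMRW22}, and we keep its
reduction. For (b), that paper proves an absorption lemma for compressible
orders, splits $\LO$ into four invariant classes, and classifies each class
separately. The four reductions are then combined through countable graphs,
using the Friedman--Stanley jump and the Borel completeness of linear orders
\cite{FS89}.

We replace this by one observation. Add an endpoint to $L$ at each end from
which $L$ cannot be moved away by a convex self-embedding. Then the types of
the closed intervals form a complete invariant
(Theorem~\ref{thm:invariant}), and a shuffle sum turns this invariant into a
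linear order. The ideas of asking whether an end can be moved and of comparing
intervals come from \cite[Section~3.2]{IMMRW22}, and coding a set by a shuffle
is a standard device. What we add is the uniform invariant, which removes the
absorption lemma, the separate classifications, the graphs and all use of
\cite{FS89}.

The other three results concern piecewise convex embeddability $\pc$ of
circular orders with its equivalence relation $\pceq$, the subarc relation
$\sar$, and the piecewise subknot relation $\skr$. They are
Theorems~\ref{thm:E1}, \ref{thm:arcs} and~\ref{thm:knots}.

\begin{thmintro}
${E_1}\le_B{\pceq}$, \quad ${\cvx}\le_B{\sar}$, \quad and \quad
${\pc}\le_B{\skr}$.
\end{thmintro}

For $E_1$ we claim little novelty. The direct reduction, with $\omega^*$
copies of one order serving as spare room, follows
\cite[Theorem~6.4]{IMMRW23}. The two geometric reductions use Kulikov's plan
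of tying infinitely many trefoils in each of a family of intervals, and such
infinite sums go back to Fox and Artin \cite{FA48}. Here the simplification is
that both the intervals and the required homeomorphisms are given by closed
formulas, in place of the recursion of \cite{Kul17} and the successive
extensions of \cite{Kul17,IMMRW22}. Moreover, the direction of the curve is
read off from the order type of its wild set.

Section~2 fixes notation and contains two elementary lemmas. Section~3 treats
linear and circular orders, and Section~4 treats arcs and knots. No result of
\cite{IMMRW22} or \cite{IMMRW23} is assumed. The first theorem needs only
Sections~2.1, 2.2 and~3.1.

\section{Preliminaries}

\subsection{Borel reducibility}

A \textbf{reduction} of a binary relation $R$ to a binary relation $S$ is a map
$\varphi$ with $x\mathrel Ry\iff\varphi(x)\mathrel S\varphi(y)$. We write
$R\le_BS$ if there is a Borel reduction, and call $R$ \textbf{Baire reducible}
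to $S$ if there is a Baire measurable one. Analytic sets, and hence their
Boolean combinations, have the Baire property and are universally measurable
\cite{Kec95}. Two sequences of reals are $E_1$-equivalent if they agree from
some index on.

\subsection{Countable linear orders}

The space $\LO$ is closed in $2^{\N\times\N}$. An order on an infinite subset
of a fixed countable set is regarded as an element of $\LO$ by enumerating its
domain; with this convention all sums below are Borel operations. The product
$KL$ is $\sum_{\ell\in L}K$, and $\omega,\omega^*,\zeta$ are the order types of
$\N$, its reverse, and $\Z$. Two points lie in the same \textbf{condensation
class} if there are finitely many points between them.

We use the following theorem of Skolem, proved by back-and-forth (see
\cite[Chapter~7]{Ros82}): \emph{if two colourings of $\Q$ use the same colours,
and every colour is dense in both, then an order automorphism of $\Q$ carries
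one colouring to the other.}

As in \cite[Theorem~3.12]{IMMRW22}, put $\beta(J)=\one+\zeta J+\one$.

\begin{lem}\label{lem:beta}
Let $J$ and $J_k$, for $k$ in a linear order $K$, be nonempty linear orders.
If $\beta(J)\cv\sum_{k\in K}\beta(J_k)$, then $J\cong J_k$ for some $k$.
\end{lem}

\begin{proof}
The points of the sum having both an immediate predecessor and an immediate
successor are those of the sets $\zeta J_k$. A convex embedding therefore sends
$\zeta J$ into a single $\zeta J_k$, and sends the two endpoints of $\beta(J)$
outside it. By convexity it maps $\zeta J$ onto $\zeta J_k$. Collapsing each
condensation class to a point gives $J\cong J_k$.
\end{proof}

\subsection{Circular orders}

A linear order $L$ determines the \textbf{circular order} $C[L]$, the ternary
relation which holds of $(x,y,z)$ when $x\le y\le z$, or $y\le z\le x$, or
$z\le x\le y$. All circular orders have this form, and $\CO$ is the Polish
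space of those on $\N$. If $C=C[L]$ and $c\in C$, the \textbf{cut}
$\cut Cc=[c,+\infty)_L+(-\infty,c)_L$ is the unique linear order with minimum
$c$ that determines $C$.

A set $A\subseteq C$ is \textbf{convex} if, for all distinct $x,y\in A$, it
contains $\{z\mid C(x,z,y)\}$ or $\{z\mid C(y,z,x)\}$. For $C,C'\in\CO$, the
relation $C\pc C'$ means that there are an embedding $f\colon C\to C'$ and a
partition of $C$ into finitely many convex sets, listed in circular order,
each of which has convex image under $f$.

For linear orders, write $L\pl L'$ if $L$ is isomorphic to a union of finitely
many convex subsets of $L'$. Merging overlapping ones, we may take these
subsets to be disjoint.

\begin{lem}\label{lem:cut}
\begin{enumerate}
\item If $L\pl L'$, then $C[L]\pc C[L']$.
\item If $C\pc C'$, then $\cut Cc\pl\cut{C'}{c'}$ for some $c$ and $c'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Use the same embedding, and partition $L$ by the preimages of the convex
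subsets.

(b) A witnessing embedding $f$ is increasing from $\cut Cc$ to
$\cut{C'}{f(c)}$, for any $c$. So it suffices to see that a convex subset $A$
of $C'$ is a union of at most two convex subsets of this cut. Suppose that some
$u\notin A$ has points of $A$ on both sides. Whenever $x<u<y$ with $x,y\in A$,
circular convexity gives $(-\infty,x]\cup[y,+\infty)\subseteq A$. Thus $A$ is
the union of an initial and a final segment.
\end{proof}

\section{Convex embeddability}

\subsection{Complexity with respect to Borel reducibility}

\begin{defn}
Given $L\in\LO$, form $\widehat L$ by adding
\begin{itemize}[leftmargin=2pc]
\item a new minimum $-\infty$, unless $L\cv(a,+\infty)_L$ for some $a\in L$;
\item a new maximum $+\infty$, unless $L\cv(-\infty,b)_L$ for some $b\in L$.
\end{itemize}
Let $\I(L)$ be the set of isomorphism types of the intervals
$[a,b]_{\widehat L}$, for $a\le b$ in $\widehat L$.
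\end{defn}

\begin{thm}\label{thm:invariant}
$L\cvxeq L'$ if and only if $\I(L)=\I(L')$.
\end{thm}

\begin{proof}
Let $f\colon L\to L'$ and $g\colon L'\to L$ be convex embeddings. If a convex
embedding $e\colon L\to L'$ has its image above a point $a'\in L'$, then $eg$
embeds $L'$ above $a'$ and $ge$ embeds $L$ above $g(a')$, so neither order
receives $-\infty$. If $L$ does not receive $-\infty$, such an $e$ is obtained
by composing $f$ with a witnessing self-embedding; the situation for $L'$ is
symmetric. Hence either neither order receives $-\infty$, or both do and $f(L)$
is an initial segment of $L'$. The same holds at the other end. Thus $f$
extends to a convex embedding $\widehat L\to\widehat{L'}$, so
$\I(L)\subseteq\I(L')$. By symmetry the two sets are equal.

Conversely, suppose that $\I(L)=\I(L')$. Some convex self-embedding of $L$ has
its image strictly above a point of $\widehat L$: if $-\infty$ was added, take
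the identity. Likewise, some convex self-embedding has its image strictly below
a point of $\widehat L$. Composing the two gives $L\cv(a,b)_{\widehat L}$ for
some $a<b$ in $\widehat L$. Choose $a',b'$ with
$[a,b]_{\widehat L}\cong[a',b']_{\widehat{L'}}$. Then
$L\cv(a',b')_{\widehat{L'}}$, which is a convex subset of $L'$. Symmetrically,
$L'\cv L$.
\end{proof}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item ${\iso}\le_B{\cvxeq}$.
\item There is a reduction $\varphi$ of $\cvxeq$ to $\iso$ under which the
preimage of every Borel set is a Boolean combination of analytic sets. In
particular, $\varphi$ is Baire measurable and universally measurable.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The map $\beta$ is Borel and preserves isomorphism. By Lemma~\ref{lem:beta}
with one summand, $\beta(L)\cv\beta(L')$ implies $L\cong L'$.

(b) Fix a map $q\mapsto(a_q,b_q)$ from $\Q$ onto $(\N\cup\{\pm\infty\})^2$ with
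dense fibres. Let $J_q(L)=[a_q,b_q]_{\widehat L}$ if both points belong to
$\widehat L$ and $a_q\le b_q$ there, and let $J_q(L)=\one$ otherwise. Define
\[
\varphi(L)=\sum_{q\in\Q}\beta(J_q(L)).
\]
Colour $q$ by the type of $J_q(L)$. The set of colours is $\I(L)$, and each is
dense. So $\I(L)=\I(L')$ implies $\varphi(L)\cong\varphi(L')$ by Skolem's
theorem, and the converse follows from Lemma~\ref{lem:beta}. By
Theorem~\ref{thm:invariant}, $\varphi$ is a reduction.

The orders that do not receive $-\infty$ form an analytic set, being defined by
the existence of a convex embedding, and so do those that do not receive
$+\infty$. Once we prescribe which endpoints to add, the displayed formula
defines a Borel map on $\LO$. Thus $\varphi$ agrees with a Borel map on each
atom of the finite algebra generated by two analytic sets.
\end{proof}

\subsection{Convex embeddability between countable circular orders}

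Fix finite nonempty orders $F_q$ of pairwise different sizes, for $q\in\Q$. For
$X\subseteq\Q$ let $\eta_X=\sum_{q\in X}F_q$, and call $q$ the \textbf{label}
of the points of $F_q$.

\begin{thm}\label{thm:E1}
${E_1}\le_B{\pceq}$.
\end{thm}

\begin{proof}
Identify $\R$ with $(0,1)$. For $x\in(0,1)^\N$ put
\[
X(x)=\Q\cap\bigcup_{n\in\N}(n,n+x_n),\qquad
L(x)=\eta_\Q\,\omega^*+\eta_{X(x)}.
\]
We show that the Borel map $x\mapsto C[L(x)]$ is a reduction.

Suppose that $x_n=y_n$ for $n\ge N$. Embed $L(x)$ into $L(y)$ as follows. Send
the $N$ orders $\eta_{\Q\cap(n,n+x_n)}$, $n<N$, by inclusion into the last $N$
copies of $\eta_\Q$. Send $\eta_\Q\,\omega^*$ onto the earlier copies, and use
the identity on the common final segment. Hence $L(x)\pl L(y)$. Now apply
Lemma~\ref{lem:cut}(a) and symmetry.

Conversely, suppose that $C[L(x)]\pc C[L(y)]$. One of the finitely many pieces
given by Lemma~\ref{lem:cut}(b) contains a final segment of $L(x)$, and every
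cut of $C[L(y)]$ is a convex subset of $L(y)+L(y)$. So for some $N\in\N$ there
is a convex embedding
\[
f\colon\eta_Y\to L(y)+L(y),\qquad\text{where }Y=X(x)\cap(N,+\infty).
\]
The orders $\Q$, $X(y)$ and $Y$ are dense without endpoints. Hence the
condensation classes on both sides are the copies of the $F_q$, and $f$ maps
classes onto classes. Comparing sizes, we see that $f$ preserves labels.

The target is a sum of copies of $\eta_\Q$ and $\eta_{X(y)}$, in each of which
the labels are unbounded above. Since labels never decrease along the image of
$f$, this convex set cannot pass from one copy to a later one. Thus $Y$ is a
convex subset of $\Q$ or of $X(y)$. As $Y$ is unbounded above and contains no
integer, it must be a final segment of $X(y)$. Therefore $x_n=y_n$ for all
$n>N$.
\end{proof}

\section{Anti-classification results in knot theory}

\subsection{Knots and proper arcs: definitions and basic facts}

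We use the definitions of \cite[Section~4]{IMMRW22}. A \textbf{knot} is a
simple closed curve in $S^3$, and two knots are \textbf{equivalent} if a
homeomorphism of $S^3$ carries one to the other. A \textbf{proper arc} is a
pair $(B,f)$, where $B\subseteq\R^3$ is a closed topological $3$-ball and
$f\subseteq B$ is an arc meeting $\partial B$ exactly in its endpoints. The
spaces $\Kn$ and $\Ar$ of these objects get their Borel structure from the
Hausdorff metric. We have $(B,f)\sar(B',f')$ if some embedding
$\psi\colon B\to B'$ satisfies $\psi(f)=f'\cap\psi(B)$.

Let $D$ be the closed unit disc. To form a \textbf{circular sum} of oriented
proper arcs $A_0,\dots,A_m$, represent $A_j$ in $[j,j+1]\times D$, running from
$(j,0)$ to $(j+1,0)$. Then glue the two end discs of $[0,m+1]\times D$ by
translation, and embed the resulting solid torus in $S^3$ in any way. The
relation $K\skr K'$ holds if the knots are equivalent, or if $K'$ is a circular
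sum of some $A_0,\dots,A_m$ and $K$ is equivalent to a circular sum of a
subsequence $A_{j_0},\dots,A_{j_k}$.

Write points of $\R^3$ as $(x,v)\in\R\times\R^2$, and identify $\R$ with the
axis $v=0$. A point of a curve $\Gamma$ is \textbf{flat} if it has an open
neighbourhood $U$ such that $(U,U\cap\Gamma)$ is homeomorphic to $(\R^3,\R)$,
and \textbf{wild} otherwise. Such neighbourhoods can be taken arbitrarily
small. Hence a homeomorphism between open sets that matches two curves also
matches their wild points.

\subsection{The curve of a linear order}

We first fix a pattern. Choose $0<c_0<c_1<\cdots$ with limit $1/2$. For each
$i$, choose a sequence of pairwise disjoint closed cubes lying in the region
$c_i<x<c_{i+1}$ and converging to the point $c_{i+1}$. We take them centred on
the axis, with edges parallel to the coordinate axes, and inside the double
cone $|v|<\min(x,1-x)$. In each cube, replace the segment of the axis by a
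polygonal proper arc which is tied in a trefoil and follows the axis near its
ends. Let $P$ be the set obtained from $[0,1]$ in this way.

For $L\in\LO$ put
\[
a_n=\sum_{m<_Ln}2^{-m-1},\qquad I_n=(a_n,\,a_n+2^{-n-1}).
\]
These intervals are disjoint and ordered as $L$. Their total length is $1$, so
their union is dense in $[0,1]$. Call their integer translates \textbf{cells},
and call a real number lying in no cell a \textbf{node}. Let $d_L(x)\le1/4$ be
the distance from $x$ to the set of nodes. Note that every bounded nonempty
convex set of cells consists of all the cells between two nodes, namely the
infimum and supremum of its union.

Obtain $\Gamma_L$ from the axis by replacing each cell $(a,a+r)$ with $a+rP$.
Parametrize each trefoil arc, periodically, by the segment it replaces, and use
the identity elsewhere. For each $\varepsilon>0$, a bounded set meets only
finitely many cubes of diameter greater than $\varepsilon$. So this
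parametrization is a homeomorphism from $\R$ onto the closed set $\Gamma_L$,
and we use it to identify the two. The curve lies in the region
$|v|\le d_L(x)$. Hence for nodes $s<t$ the ball
\[
\{(x,v)\mid s\le x\le t,\ |v|\le1+d_L(x)\},
\]
together with its intersection with $\Gamma_L$, is a proper arc. We denote it
by $A_L[s,t]$.

The map $L\mapsto A_L[0,1]$ is continuous. Indeed, each $a_n$ is continuous in
$L$, the sets $\bigcup_{n\le m}(a_n+2^{-n-1}P)$ converge to the arc uniformly
in $L$, and on $[0,1]$ the function $d_L$ is a uniformly convergent sum of tent
functions over the $I_n$.

\begin{lem}\label{lem:transport}
Let $s<t$ be nodes for $L$ and $s'<t'$ nodes for $L'$. If the cells in $[s,t]$
and the cells in $[s',t']$ form isomorphic linear orders, then there is a
homeomorphism of pairs $A_L[s,t]\to A_{L'}[s',t']$ which takes the discs over
$s$ and $t$ by translations to the discs over $s'$ and $t'$.
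\end{lem}

\begin{proof}
Map each cell onto the corresponding cell by an increasing affine map. By
density this extends to an increasing homeomorphism $h\colon[s,t]\to[s',t']$.
Writing $d=d_L(x)$ and $d'=d_{L'}(h(x))$, set
\[
\Phi(x,v)=\Bigl(h(x),\ v+(d'-d)\,\frac{v}{\max(|v|,d)}\Bigr),
\]
where the fraction is $0$ if $v=0$. The fraction has norm at most $1$. It is
continuous except where $|v|=d=0$, and there $d'-d=0$. So $\Phi$ is continuous.

If $x$ is a node, then $d=d'=0$ and $v$ is unchanged. Otherwise radii up to $d$
are multiplied by $d'/d$, and larger radii are increased by $d'-d$. Thus $\Phi$
is a bijection between the two balls, hence a homeomorphism. On the double cone
$|v|\le d$ over a cell it is the similarity extending $h$, so it matches the
copies of $P$.
\end{proof}

Let $W_L$ be the set of wild points of $\Gamma_L$. The next fact is classical.

\begin{lem}\label{lem:wild}
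$W_L$ is the set of limits of sequences of distinct cubes. In particular, its
intersection with a cell consists of an increasing $\omega$-sequence and its
limit, the midpoint of the cell.
\end{lem}

\begin{proof}
Near any other point the curve is polygonal, hence flat. Suppose that a limit
of cubes is flat. Its neighbourhood $U$ contains a cube $Q$, so the
homomorphism
\[
\pi_1(Q\setminus\Gamma_L)\to\pi_1(\R^3\setminus\Gamma_L)
\]
factors through $\pi_1(U\setminus\Gamma_L)\cong\Z$. Its domain is the trefoil
group, which is not abelian, so it suffices to show that it is injective.

The annulus $\partial Q\setminus\Gamma_L$ is bicollared and divides
$\R^3\setminus\Gamma_L$ into two sides. Its fundamental group is generated by a
small meridian, which has linking number $\pm1$ with $\Gamma_L\cup\{\infty\}$
and therefore has infinite order on both sides. By van Kampen's theorem,
$\pi_1(\R^3\setminus\Gamma_L)$ is a free product with amalgamation in which
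$\pi_1(Q\setminus\Gamma_L)$ is a factor, and so embeds.
\end{proof}

Call the midpoints of the cells \textbf{marks}.

\begin{lem}\label{lem:marks}
Let $\theta\colon(s,t)\to(s',t')$ be a homeomorphism of bounded intervals which
carries $W_L\cap(s,t)$ onto $W_{L'}\cap(s',t')$.
\begin{enumerate}
\item If $(s,t)$ contains a mark, then $\theta$ is increasing.
\item If $\theta$ is increasing, then the marks of $L$ in $(s,t]$ and the marks
of $L'$ in $(s',t']$ form isomorphic linear orders.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that $p$ is a mark if and only if $W_L\cap(p-\varepsilon,p)$ has type
$\omega$ for all small $\varepsilon>0$. If $p\in(a,b]$ for a cell $(a,b)$, this
follows from Lemma~\ref{lem:wild}. Otherwise, by density, every interval
$(p-\varepsilon,p)$ contains a whole cell, and hence a set of wild points of
type $\omega+1$. This proves the claim.

On the other side, the set $W_L\cap(p,p+\varepsilon)$ is empty for small
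$\varepsilon$ if $p\in[a,b)$ for a cell $(a,b)$, and otherwise it contains a
set of type $\omega+1$. So for no $p$ does it have type $\omega^*$ for all
small $\varepsilon$. The same holds for $L'$, which gives (a). For (b), set
$\theta(t)=t'$. By the claim, $p\in(s,t]$ is a mark exactly when $\theta(p)$
is.
\end{proof}

\begin{remark}
In \cite[Section~4.2]{IMMRW22} the direction is instead recovered from the
assertion, labelled $(\dagger)$, that an infinite sum of knots accumulating
from one side admits no direction-reversing self-embedding. We avoid this on
purpose. A small ball can be slid along an arc through a trefoil, which casts
doubt on whether the side of accumulation is an invariant. Our argument uses
only the set of wild points and does not depend on the answer.
\end{remark}

\subsection{Proper arcs and their classification}

\begin{thm}\label{thm:arcs}
The continuous map $L\mapsto A_L[0,1]$ reduces $\cvx$ to $\sar$. It also
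reduces $\iso$ to homeomorphism of pairs.
\end{thm}

\begin{proof}
If $L\cv L'$, then the cells in some interval $[s',t']\subseteq[0,1]$ between
nodes of $L'$ are ordered as $L$. Lemma~\ref{lem:transport} maps $A_L[0,1]$
onto $A_{L'}[s',t']$, which gives $A_L[0,1]\sar A_{L'}[0,1]$. If $L\cong L'$,
we can take $[s',t']=[0,1]$.

Conversely, let $\psi$ witness $A_L[0,1]\sar A_{L'}[0,1]$. By invariance of
domain, $\psi$ maps the interior of the first ball onto an open subset of the
interior of the second. Along the curves it therefore induces a homeomorphism
$(0,1)\to(s',t')\subseteq(0,1)$ matching the wild points. By
Lemma~\ref{lem:marks}, $L$ is isomorphic to the set of marks in $(s',t']$, and
so to a convex subset of $L'$. If $\psi$ is onto, then $(s',t')=(0,1)$ and
$L\cong L'$.
\end{proof}

\subsection{Knots and their classification}

On the region $|v|<2$, the map
\[
w(x,v)=\bigl((2+v_1)\cos2\pi x,\ (2+v_1)\sin2\pi x,\ v_2\bigr)
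\]
is a local homeomorphism which identifies exactly the integer translates. For
$C\in\CO$ let $L=\cut C0$, and define the knot $K(C)=w(\Gamma_L)$. It depends
continuously on $C$, and its wild points are the images of those of $\Gamma_L$.
Whenever $t_0<\dots<t_{k+1}=t_0+1$ are nodes, $K(C)$ is a circular sum of the
arcs $A_L[t_i,t_{i+1}]$.

\begin{thm}\label{thm:knots}
The map $C\mapsto K(C)$ reduces $\pc$ to $\skr$.
\end{thm}

\begin{proof}
Let $L=\cut C0$ and $L'=\cut{C'}0$. Suppose that $C\pc C'$. By
Lemma~\ref{lem:cut}(b), some cut $\cut Cc$ is isomorphic to the union of
nonempty convex subsets $S_0<\dots<S_k$ of a cut $\cut{C'}{c'}$. The cells of
$L$ in $[a_c,a_c+1]$ are ordered as $\cut Cc$, and likewise one period of
$\Gamma_{L'}$ has its cells ordered as $\cut{C'}{c'}$.

Subdivide this period of $\Gamma_{L'}$ at the nodes bounding the sets $S_i$.
This writes $K(C')$ as a circular sum of arcs $A_0,\dots,A_m$, where $S_i$
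gives the cells of $A_{j_i}$, say. Subdivide $[a_c,a_c+1]$ according to the
preimages of the $S_i$. By Lemma~\ref{lem:transport}, the $i$th resulting arc
is homeomorphic to $A_{j_i}$ by a map that is a translation on both end discs.
These maps fit together, so $K(C)$ is a circular sum of
$A_{j_0},\dots,A_{j_k}$. Hence $K(C)\skr K(C')$.

Conversely, suppose that $K(C')$ is a circular sum of $A_0,\dots,A_m$ and that
$K(C)$ is equivalent to a circular sum of $A_{j_0},\dots,A_{j_k}$. Then $K(C)$
is itself such a sum. Remove from each knot the point where the end discs were
glued, and lift what remains to intervals $(t,t+1)$ of $\Gamma_L$ and
$(t',t'+1)$ of $\Gamma_{L'}$. The junctions of the summands of $K(C)$ give
points $t=t_0<\dots<t_{k+1}=t+1$.

The interior of the ball of each $A_{j_i}$ is embedded as an open subset of
$S^3$ twice, once for each knot. Comparing the two embeddings gives a
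continuous map
\[
\theta\colon\bigcup_{i\le k}(t_i,t_{i+1})\to(t',t'+1)
\]
such that $p\in W_L\iff\theta(p)\in W_{L'}$. It is strictly monotone, because
the summands have the same order and orientations in both sums. If instead
$K(C)$ and $K(C')$ are equivalent, deleting a point and its image gives such a
map with $k=0$.

There are infinitely many marks in $(t,t+1)$, so one lies in the domain of
$\theta$. By Lemma~\ref{lem:marks}(a), $\theta$ is increasing. Let $M$ and $M'$
be the linear orders of marks in $(t,t+1]$ and $(t',t'+1]$. Applying
Lemma~\ref{lem:marks}(b) to each $(t_i,t_{i+1})$, we see that $M$ is isomorphic
to the set of marks in a union of $k+1$ disjoint half-open subintervals of
$(t',t'+1]$. Thus $M\pl M'$. Since $C[M]\cong C$ and $C[M']\cong C'$,
Lemma~\ref{lem:cut}(a) gives $C\pc C'$.
\end{proof}

\section{Open Problems}

The only step in Theorem~\ref{thm:main}(b) that is not Borel is the decision of
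which endpoints to add, and this decision really is non-Borel
\cite[Theorem~3.23]{IMMRW22}. Our argument therefore does not settle the
following question from that paper.

\begin{question}
Does ${\cvxeq}\le_B{\iso}$ hold?
\end{question}

\begin{thebibliography}{IMMRW23}

\bibitem[FA48]{FA48}
R.~H. Fox and E. Artin, \emph{Some wild cells and spheres in three-dimensional
space}, Ann. of Math. (2) \textbf{49} (1948), 979--990.

\bibitem[FS89]{FS89}
H. Friedman and L. Stanley, \emph{A Borel reducibility theory for classes of
countable structures}, J. Symbolic Logic \textbf{54} (1989), 894--914.

\bibitem[IMMRW23a]{IMMRW22}
M. Iannella, A. Marcone, L. Motto Ros and V. Weinstein, \emph{Convex
embeddability and knot theory}, arXiv:2309.09910.

\bibitem[IMMRW23b]{IMMRW23}
M. Iannella, A. Marcone, L. Motto Ros and V. Weinstein, \emph{Piecewise convex
embeddability on linear orders}, arXiv:2312.01198.

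\bibitem[Kec95]{Kec95}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
Mathematics 156, Springer, 1995.

\bibitem[Kul17]{Kul17}
V. Kulikov, \emph{A non-classification result for wild knots}, Trans. Amer.
Math. Soc. \textbf{369} (2017); arXiv:1504.02714.

\bibitem[Ros82]{Ros82}
J.~G. Rosenstein, \emph{Linear orderings}, Academic Press, 1982.

\end{thebibliography}

\end{document}
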